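\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NK}{N\!K}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On the Depth of Fitness Valleys and the\\ Time Scale of Evolution in the $\NK$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\NK$ model assigns a random fitness to each genome of $N$ loci, every locus interacting with its $K$ successors. The resulting landscape has many peaks of almost maximal height. We determine how much fitness must be lost in evolving from one peak to another, and how long the evolutionary dynamics takes to equilibrate. Let $bN$ be the leading order of the maximum fitness. For $K\gg N^{1/3}$, we prove that any two near-fittest genomes are joined by a path of single mutations that loses only $(b+o(1))K$, and that no path does better. When $K/N\to\alpha\in(0,1]$, the peaks therefore become connected exactly at the level $(1-\alpha)bN$, which gives a sharp answer to a question of Evans. We then show that the relaxation and mixing times of the Metropolis, Glauber and origin--fixation dynamics equal $\exp((\beta b+o(1))K)$ at every inverse temperature $\beta>0$. In the high temperature phase this holds as soon as $K\gg\ln N$. Finally, we compute the exponential order of the time needed to find the fittest genome, and the strength of selection that minimizes it. The results hold for every continuous distribution of the fitness components with a finite moment generating function.
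\end{abstract}

\tableofcontents

\section{Introduction}

Kauffman, Levin and Weinberger \cite{KL,KW} proposed the $\NK$ model as a fitness landscape whose ruggedness is governed by one parameter. The fitness of a genome is a sum of $N$ random components, each depending on $K+1$ loci. For $K=0$ the landscape has a single peak, and for $K=N-1$ it is the random energy model (REM), in which all fitness values are independent. On a landscape with many peaks, the course of evolution depends on the valleys that separate them, since a population can leave a peak only by passing through less fit genomes.

Most rigorous work concerns the peaks. Evans and Steinsaltz \cite{ES} and Durrett and Limic \cite{DL} studied local and global maxima for fixed $K$, and Limic and Pemantle \cite{LP} estimated the number of local maxima for growing $K$. Chatterjee \cite{C08} proved that for large $K$ there are many nearly orthogonal genomes of nearly maximal fitness. For Gaussian components and $K/N\to\alpha\in(0,1]$, Chen and Tang \cite{CT} showed that the free energy and the maximum fitness $bN$, $b=\sqrt{2\ln2}$, agree to leading order with those of the REM, and that the near-fittest peaks are exponentially numerous. Paths along which the fitness increases are the subject of a separate literature, reviewed in \cite{HSFK}.

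Much less is known about the valleys. Evans asked whether the near-fittest genomes are linked by paths that stay near-fittest; see \cite[Open Problem 4.5]{C14} and the discussion in \cite{CT}. Chen and Tang obtained bounds in both directions. Their overlap gap properties exclude paths with small steps above the level $\frac{3-\alpha}{2\sqrt2}\,bN$ if $\alpha>3-2\sqrt2$, and above $\sqrt{1-\alpha/2}\,bN$ otherwise. For small $\alpha$, they constructed paths of $n$ steps, with $O(N/n)$ simultaneous mutations in each, that lose $O(n\alpha N)$ in fitness. These bounds do not meet for any $\alpha$, and the guarantee for the construction deteriorates as the steps become smaller.

The dynamical counterpart of the question is to find the time that a population, changing one locus at a time, needs to reach equilibrium. For the REM, Fontes, Isopi, Kohayakawa and Picco \cite{FIKP} proved that the Metropolis dynamics has relaxation time $\exp((\beta\sqrt{2\ln 2}+o(1))N)$ for all $\beta>0$. Exponential bounds are available for several correlated spin glasses, see for example \cite{BJ,KoW,NF}. To our knowledge, the exponential rate has not been identified for the $\NK$ model with any $\alpha<1$.

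In this paper we find both the exact depth of the valleys and the exact rate. We also allow sublinear $K$ and non-Gaussian components, two directions raised in \cite[Section 1.2]{CT}.

\subsection{Model Setup and Main Results}

Let $\Sigma_n=\{-1,+1\}^n$ and $1\le K=K(N)\le N-1$. Loci are read modulo $N$. The fitness of a genome $\sigma\in\Sigma_N$ is
\[
H(\sigma)=\sum_{i=0}^{N-1}X_i(\sigma_i,\ldots,\sigma_{i+K}),
\]
where the $N2^{K+1}$ components $X_i(\cdot)$ are independent copies of a random variable $X$. Throughout, we assume that
\[
X\text{ has no atoms},\qquad \e X=0,\qquad \Lambda(\beta):=\ln\e e^{\beta X}<\infty\quad\text{for all }\beta\in\mathbb R.
\]
This includes the Gaussian law and, after centering, the uniform law. The function $\beta\Lambda'(\beta)-\Lambda(\beta)$ increases from $0$ to $\infty$ on $[0,\infty)$, so we may define $\beta_c>0$ and $b>0$ by
\[
\beta_c\Lambda'(\beta_c)-\Lambda(\beta_c)=\ln2,\qquad b=\Lambda'(\beta_c).
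\]
Thus $\Lambda^*(b)=\ln 2$, where $\Lambda^*$ is the Legendre transform of $\Lambda$. For standard Gaussian components, $\beta_c=b=\sqrt{2\ln2}$. Denote by $\sigma^*$ the fittest genome and put $H^*=H(\sigma^*)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $N\to\infty$.

\subsubsection{The Depth of the Valleys}

A \emph{single-mutation path} is a sequence of genomes in which consecutive terms differ at exactly one locus.

\begin{theorem}\label{thm:barrier}
Assume $K^3/N\to\infty$. For every $\varepsilon>0$ there exists $\delta>0$ such that the following statements hold w.h.p.
\begin{enumerate}
\item[$(i)$] Any two genomes $\sigma,\sigma'$ are joined by a single-mutation path of length at most $NK$, all of whose intermediate genomes have fitness at least
\[
\Bigl(1-\frac KN\Bigr)\min\bigl(H(\sigma),H(\sigma')\bigr)-\varepsilon K.
\]
\item[$(ii)$] If $H(\sigma)\ge H^*-\delta K$ and $\tau$ differs from $\sigma$ at $d\ge1$ loci, where $d\ln(eN/d)\le\delta K$, then
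\[
H(\tau)\le H(\sigma)-(b-\varepsilon)K.
\]
\end{enumerate}
\end{theorem}

We will see in Section \ref{sec:peaks} that the two largest fitness values are $bN+o(K)$. Hence the two parts match: the valley between two genomes with fitness $H^*-o(K)$ has depth $(b+o(1))K$, whatever their distance. To leading order, crossing the entire landscape costs no more than making the first mutation. In the linear regime this gives a sharp threshold.

\begin{corollary}\label{cor:threshold}
Assume $K/N\to\alpha\in(0,1]$ and let $E\in\mathbb R$.
\begin{enumerate}
\item[$(i)$] If $E<(1-\alpha)b$, there exist $\delta,C>0$ such that w.h.p.\ any two genomes of fitness at least $(b-\delta)N$ are joined by a single-mutation path inside $\{H\ge EN\}$. For each fixed $\eta\in(0,1)$, w.h.p.\ they are also joined inside this set by at most $C/\eta$ steps of at most $\eta N$ mutations each.
\item[$(ii)$] If $E>(1-\alpha)b$, there exist $\delta,\eta>0$ such that w.h.p.\ every genome of fitness at least $(b-\delta)N$ differs at more than $\eta N$ loci from every other genome in $\{H\ge EN\}$.
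\end{enumerate}
\end{corollary}

\begin{remark}
Let $\Gamma$ be the smallest number such that every $\sigma$ is joined to $\sigma^*$ by a single-mutation path on which $H\ge H(\sigma)-\Gamma$. This is Hajek's critical depth \cite{Ha}, which determines the cooling schedules for which simulated annealing converges. Theorem \ref{thm:barrier} shows that $\Gamma/K\to b$ in probability.
\end{remark}

\subsubsection{Relaxation and Mixing Times}

Fix $\beta>0$, the strength of selection. The Gibbs measure is $G(\sigma)=e^{\beta H(\sigma)}/Z$, where $Z=Z(\beta)=\sum_\sigma e^{\beta H(\sigma)}$. Consider the continuous-time Markov chain that jumps from $\sigma$ to each of its $N$ neighbors $\tau$ at rate $N^{-1}\psi(H(\tau)-H(\sigma))$. Here $\psi$ is a fixed function such that, for some constant $C$ and all $u\in\mathbb R$,
\begin{equation}\label{eq:psi}
\psi(u)=e^{\beta u}\psi(-u),\qquad C^{-1}\min(1,e^{\beta u})\le\psi(u)\le C\min(1,e^{\beta u}).
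\end{equation}
The chain is reversible with respect to $G$. Examples are the Metropolis and Glauber dynamics, and the origin--fixation dynamics of a Moran population of fixed size $M\ge2$ with rare mutations \cite{SH}. In the last case $\psi(u)=(\sum_{j=0}^{M-1}e^{-j\beta u/(M-1)})^{-1}$ is the fixation probability of a mutant. Let $\trel$ be the inverse of the spectral gap, and let $\tmix$ be the time needed to come within total variation distance $1/4$ of $G$ from the worst initial genome.

\begin{theorem}\label{thm:mixing}
Assume either that $\beta>0$ and $K^3/N\to\infty$, or that $0<\beta<\beta_c$ and $K/\ln N\to\infty$. Then, in probability,
\[
\lim_{N\to\infty}\frac{\ln\trel}{K}=\lim_{N\to\infty}\frac{\ln\tmix}{K}=\beta b.
\]
\end{theorem}

For Gaussian components and $K/N\to\alpha$, the mixing time is $\exp((\alpha\beta\sqrt{2\ln2}+o(1))N)$, and $K=N-1$ gives the rate found in \cite{FIKP}. Thus the degree of epistasis, which does not affect the limiting free energy, sets the time scale of the dynamics.

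\subsubsection{The Time to Find the Fittest Genome}

Define $F(\beta)=\ln2+\Lambda(\beta)$ for $\beta\le\beta_c$ and $F(\beta)=\beta b$ for $\beta\ge\beta_c$. Given the landscape, let $t_{\mathrm{hit}}$ be the expected hitting time of $\sigma^*$ for the chain started from $G$.

\begin{theorem}\label{thm:hitting}
Assume $K^3/N\to\infty$ and $\beta>0$. Then, in probability,
\[
\ln t_{\mathrm{hit}}=N\bigl(F(\beta)-\beta b\bigr)+\beta bK+o(K).
\]
The same holds for the expected hitting time from the worst initial genome.
\end{theorem}

\begin{remark}
If $K/N\to\alpha\in(0,1)$, then $N^{-1}\ln t_{\mathrm{hit}}\to F(\beta)-(1-\alpha)\beta b$. This function of $\beta$ has a unique minimizer, given by $\Lambda'(\beta)=(1-\alpha)b$. In the Gaussian case the best strength of selection is $\beta=(1-\alpha)\beta_c$, and the corresponding time is $2^{(2\alpha-\alpha^2+o(1))N}$.
\end{remark}

\subsection{Open Problems}

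\begin{enumerate}
\item We do not determine the depth of the valleys, or the rate for $\beta\ge\beta_c$, when $K=O(N^{1/3})$. The depth is always $O(K+\ln N)$ by Remark \ref{rem:allK}, and the lower bound in Theorem \ref{thm:mixing} holds for all $\beta$ once $K\gg\ln N$. Does the constant change at $K\asymp N^{1/3}$?
\item Describe the dynamics started from a uniform genome at times shorter than $\tmix$. For the REM it is known to age \cite{CW}.
\item Find the depth of the valleys when the epistatic loci are chosen at random. Our construction uses their adjacency.
\end{enumerate}

\subsection{Structure of the Paper}

The paths in Theorem \ref{thm:barrier} rewrite the genome locus by locus, going around the circle several times. At each moment the $K$ components that straddle the current locus are given up, and this is the only loss. Three facts make this work. First, the starting locus can be chosen so that the old components are never erased faster than their average value. Second, the new components can be written at an average value close to $b$. A small sacrifice in each turn provides some entropy, and after boundedly many turns there is enough to steer toward any prescribed genome. Third, short detours keep the abandoned components from contributing a large negative amount.

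Section \ref{sec:prelim} collects preliminary estimates. Section \ref{sec:peaks} proves Theorem \ref{thm:barrier}$(ii)$, and Section \ref{sec:paths} constructs the paths. In Section \ref{sec:dyn} we use such paths as a multicommodity flow and bound its congestion, by a Perron--Frobenius argument at low temperature and by high moments at high temperature. This yields Theorems \ref{thm:mixing} and \ref{thm:hitting}.

\section{Some Preliminary Estimates}\label{sec:prelim}

\subsection{Notation and Uniform Bounds}

We work in one of two regimes: $\kappa=N^{1/3}$ in \emph{regime A} and $\kappa=\ln N$ in \emph{regime B}. In both we assume $K/\kappa\to\infty$. A statement that names no regime holds in both. Let $h=(K\kappa^2)^{1/3}$ and let $m$ be an even integer closest to $(K^2\kappa)^{1/3}$. Then
\begin{equation}\label{eq:scales}
\ln N\ll h\ll m\ll K\ll mh,\qquad m^2/K\sim h,\qquad h^3\ge K,
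\end{equation}
and $h^3\ge N$ in regime A. The positive constants $c,C$ do not depend on $N$ and may change from line to line, and $N$ is always large. For random quantities depending on indices such as genomes or positions, $A\le B+o(K)$ means that for each $\varepsilon>0$, w.h.p.\ $A\le B+\varepsilon K$ \emph{simultaneously for all values of the indices}. We write $A\lesssim B$ for $A\le e^{o(K)}B$ in the same sense.

All intervals of indices consist of integers. A \emph{word} on $[x,y)$ is a sequence of letters $\omega=(\omega_j)_{x\le j<y+K}$ in $\{-1,+1\}$. Its \emph{length} is $y-x$. Its left and right \emph{ends} are its first and last $K$ letters. For $i\in[x,y)$, its $i$-th \emph{window} is $(\omega_i,\ldots,\omega_{i+K})$ and its $i$-th \emph{component} is
\[
Y_i(\omega)=X_{i\bmod N}(\omega_i,\ldots,\omega_{i+K}).
\]
Put $S_\omega(I)=\sum_{i\in I}Y_i(\omega)$. A word is \emph{simple} if no two of its windows at distinct positions congruent modulo $N$ coincide. The components of a simple word are independent, and every word of length at most $N$ is simple. We identify a genome with its periodic extension, so that $H(\sigma)=S_\sigma([x,x+N))$ for every $x$. The law of the model is invariant under reversing the order of the loci.

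Let $\Theta$ be the maximum of $\sum_{i\in I}|Y_i(\omega)|$ over all words and all intervals with $|I|\le m+1$.

\begin{lemma}\label{lem:uniform}
We have $\Theta=o(K)$. Moreover, w.h.p.\ $H^*\le bN+h$, and for all words and all intervals with $|I|\le N$,
\begin{align}
S_\omega(I)&\le b|I|+\frac{K\ln2}{\beta_c}+h,\label{eq:boost}\\
\sum_{i\in I}|Y_i(\omega)|&\le C(|I|+K+\ln N).\label{eq:crude}
\end{align}
The last bound requires no assumption on $K$.
\end{lemma}

\begin{proof}
Up to translation by $N$ there are at most $N^2$ intervals, and each carries $2^{|I|+K}$ words. Since $\e e^{\beta_c(X-b)}=1/2$, we have $\p(S_\omega(I)>b|I|+z)\le2^{-|I|}e^{-\beta_cz}$. Union bounds give \eqref{eq:boost} and the bound on $H^*$. Also, $\p(\sum_I|Y_i|>z)\le e^{-uz}(\e e^{u|X|})^{|I|}$ for $u>0$. Taking $u=1$ gives \eqref{eq:crude}. Taking $z=\varepsilon K$ and $u=2/\varepsilon$ gives $\Theta\le\varepsilon K$ w.h.p.
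\end{proof}

\subsection{Monotone Weights}

We need existence statements that hold for exponentially many boundary conditions at once. They will come from the following weighted form of Janson's inequality \cite{Ja}. The version for general increasing events is due to Riordan and Warnke \cite{RW}, and the proof below is the usual one.

\begin{lemma}\label{lem:janson}
Consider a finite family of independent real random variables. For each $a$ in a finite set, let $w_a\ge0$ be a square-integrable nondecreasing function of a nonempty subfamily $A_a$. Put $W=\sum_aw_a$, $\mu=\e W>0$ and $\Delta=\sum_{a,a':A_a\cap A_{a'}\ne\emptyset}\e w_aw_{a'}$. Then
\[
\p(W\le\mu/2)\le\exp\bigl(-\mu^2/(8\Delta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $V_a$ be the sum of those $w_{a'}$ with $A_{a'}\cap A_a\neq\emptyset$. Then $W-V_a$ is independent of $A_a$. Harris's inequality, applied conditionally on $A_a$, shows that for $u\ge0$,
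\[
\e[w_ae^{-uW}]\ge\e[w_ae^{-uV_a}]\,\e e^{-u(W-V_a)}\ge\e[w_a(1-uV_a)]\,\e e^{-uW}.
\]
Summing over $a$ gives $-\frac{d}{du}\ln\e e^{-uW}\ge\mu-u\Delta$. Hence $\e e^{-uW}\le e^{-u\mu+u^2\Delta/2}$, and we apply Markov's inequality with $u=\mu/(2\Delta)$.
\end{proof}

Let $\theta,\lambda>0$ and let $J$ be an interval. A function $w\ge0$ of $y=(y_i)_{i\in J}$ is an \emph{admissible weight} with parameters $(\theta,\lambda)$ if it is nondecreasing, its expectation at independent copies of $X$ is at least $e^{-Ch}$, and
\begin{equation}\label{eq:dom}
w(y)\le\exp\Bigl(C(r+1)h+\lambda\sum_{j=1}^r|I_j|\Bigr)\prod_{i\in J\setminus\bigcup_jI_j}e^{\theta y_i-\Lambda(\theta)}
\end{equation}
for all $r\ge0$ and all disjoint intervals $I_1,\ldots,I_r\subset J$. In applications the $I_j$ contain the components that have already been revealed, and the product has mean one.

We use two such weights. Call $y$ \emph{$s$-good} if $\sum_{i\in I}y_i\ge s|I|-h$ for every interval $I\subset J$. For $0<\beta<\beta_c$, put $\lambda_\beta=\beta b-\Lambda(\beta)\in(0,\ln2)$ and
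\begin{equation}\label{eq:wbeta}
w_\beta(y)=\min\Bigl\{\exp\Bigl(rh+\lambda_\beta\sum_{j=1}^r|I_j|\Bigr)\prod_{i\in J\setminus\bigcup_jI_j}e^{\beta y_i-\Lambda(\beta)}\Bigr\},
\end{equation}
where the minimum is over all $r\ge0$ and all disjoint intervals $I_1,\ldots,I_r\subset J$.

\begin{lemma}\label{lem:weights}
$(i)$ Let $0<s\le b$ and $|J|=O(h^3)$. Then $e^{|J|\Lambda^*(s)}\mathbf 1\{y\text{ is $s$-good}\}$ is admissible with $\Lambda'(\theta)=s$ and $\lambda=\Lambda^*(s)$, uniformly in $s$.

$(ii)$ Fix $0<\beta<\beta_c$ and let $|J|=O(N)$. Then $w_\beta$ is admissible with parameters $(\beta,\lambda_\beta)$.
\end{lemma}

\begin{proof}
Both weights are nondecreasing. Let $\p_\theta$ make the $y_i$ independent, with density $e^{\theta y_i-\Lambda(\theta)}$ relative to the law of $X$.

$(i)$ The complement of $\bigcup_jI_j$ consists of at most $r+1$ intervals. Applying goodness to each of them and using $\lambda=\theta s-\Lambda(\theta)$ gives \eqref{eq:dom}. Let $B$ be the event that all partial sums of $(y_i-s)$ lie in $[-h/2,h/2]$. It implies goodness, so by a change of measure the expectation of the weight is at least $e^{-\theta h/2}\p_\theta(B)$. Finally, $\p_\theta(B)\ge e^{-Ch}$ is the standard small deviation estimate \cite{Mo}. To see it, cut $J$ into $O(h)$ blocks of $\lfloor h^2\rfloor$ steps. By the invariance principle, the centered walk started in $[-h/4,h/4]$ stays in $[-h/2,h/2]$ during a block and ends in $[-h/4,h/4]$ with probability at least $c$, uniformly in $\theta\in[0,\beta_c]$.

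$(ii)$ The bound \eqref{eq:dom} holds by definition. If $\sum_Iy_i\le b|I|+h/\beta$ for every interval $I$, the minimum in \eqref{eq:wbeta} is attained at $r=0$. So the expectation of $w_\beta$ is at least the $\p_\beta$-probability of this event. Since $\e_\beta e^{(\beta_c-\beta)(y_i-b)}=e^{\lambda_\beta}/2\le1$, that probability is at least $1-|J|^2e^{-(\beta_c-\beta)h/\beta}\ge1/2$.
\end{proof}

For later use, note that by convexity
\begin{equation}\label{eq:slack}
\ln2-\Lambda^*(s)\ge\theta(b-s)\qquad\text{if }\Lambda'(\theta)=s.
\end{equation}

\section{Isolation of the Near-Fittest Genomes}\label{sec:peaks}

We first locate the top of the landscape up to $o(K)$. For Gaussian components and $K/N\to\alpha>0$, the resulting asymptotics of $H^*$ and $Z$ are those of \cite[Theorem 1.1]{CT}.

\begin{lemma}\label{lem:count}
In regime A, fix $\varepsilon,s_0>0$ and let $s=s(N)\in[s_0,b-\varepsilon K/N]$. W.h.p.\ the number of genomes with $H(\sigma)\ge sN-h$ is at least $2^Ne^{-N\Lambda^*(s)-Ch}$, and this number tends to infinity.
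\end{lemma}

\begin{proof}
Put $\lambda=\Lambda^*(s)$. By \eqref{eq:slack}, $e^{\lambda N}\le2^Ne^{-cK}$, which gives the last assertion. Let $w(\sigma)$ be the weight of Lemma \ref{lem:weights}$(i)$ evaluated at $(Y_i(\sigma))_{0\le i<N}$. We apply Lemma \ref{lem:janson} to $W=\sum_\sigma w(\sigma)$, for which $\mu\ge2^Ne^{-Ch}$.

Fix $\sigma$, and suppose $\sigma'\ne\sigma$ shares $L\ge1$ components with it. Among the maximal arcs of loci on which the two agree, let $r\ge1$ have more than $K$ loci. These arcs contain $L+rK$ loci in total. They can be chosen in at most $N^{2r}$ ways, and each choice allows at most $2^{N-L-rK}$ genomes $\sigma'$. The shared components form at most $r+1$ subintervals of $[0,N)$, so \eqref{eq:dom} gives $\e w(\sigma)w(\sigma')\le e^{C(r+2)h+\lambda L}\,\e w(\sigma)$. Adding the diagonal terms and using $\lambda\le\ln2$,
\[
\Delta\le\mu\Bigl(e^{\lambda N}+2^N\sum_{r\ge1}\bigl(N^2e^{3Ch}2^{-K}\bigr)^r\Bigr)\le\mu\,2^Ne^{-cK}.
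\]
Thus $W\ge\mu/2$ w.h.p. Each nonzero term of $W$ equals $e^{\lambda N}$ and has $H(\sigma)\ge sN-h$.
\end{proof}

Together with Lemma \ref{lem:uniform}, this shows that in regime A the two largest fitness values are $bN+o(K)$. It also gives, for each fixed $\beta>0$,
\begin{equation}\label{eq:Z}
e^{NF(\beta)}\lesssim Z-e^{\beta H^*}\le Z\lesssim e^{NF(\beta)}.
\end{equation}
For the lower bound, take $s=\Lambda'(\beta)$ if $\beta<\beta_c$, and use the second fittest genome if $\beta\ge\beta_c$. For the upper bound, use Markov's inequality if $\beta\le\beta_c$, and $Z(\beta)\le Z(\beta_c)^{\beta/\beta_c}$ otherwise.

\begin{proof}[\bf Proof of Theorem \ref{thm:barrier}$(ii)$]
We may assume $\varepsilon<b$. W.h.p.\ $H^*\ge bN-\delta K$, so it suffices to consider $\sigma$ with $H(\sigma)\ge bN-2\delta K$. Fix $\sigma\ne\tau$. They differ on $n\ge K+1$ windows. Tilt each of the $N$ components of $\sigma$ by $e^{\beta_cX-\Lambda(\beta_c)}$. Under the tilted law, $H(\sigma)-H(\tau)$ is a sum of $n$ i.i.d.\ variables with mean $b$. It is therefore at most $(b-\varepsilon)K$ with probability at most $e^{-cn}\le e^{-cK}$, where $c=c(\varepsilon)>0$. Undoing the tilt,
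\[
\p\bigl(H(\sigma)\ge bN-2\delta K,\ H(\sigma)-H(\tau)\le(b-\varepsilon)K\bigr)\le2^{-N}e^{2\beta_c\delta K-cK}.
\]
A Hamming ball of radius $d$ has at most $(eN/d)^d$ elements, and this bound increases with $d\le N$. So at most $2^Ne^{\delta K}$ pairs have to be considered. Any $\delta<c/(1+2\beta_c)$ completes the proof.
\end{proof}

\section{Existence of Optimal Paths}\label{sec:paths}

\subsection{Bridges}

The \emph{core} of a word on $[x,x+T)$ is the sequence of its components with indices in $[x+m,x+T-m)$. The next proposition shows that any two ends can be joined by words of large total weight. These words may wind around the circle several times, and they meet the same random environment in every turn.

\begin{proposition}\label{prop:bridge}
Fix $R,\lambda_0>0$. Let $3K\le T\le RN$, and let $w$ be an admissible weight of $T-2m$ variables with $\lambda_0\le\lambda\le\ln2-K/T$. For every $x\in\Z$ and $a,a'\in\Sigma_K$ there is a deterministic set $\mathcal W$ of simple words on $[x,x+T)$ with ends $a,a'$ such that $W=\sum_{\omega\in\mathcal W}w(\text{core of }\omega)$ satisfies
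\[
\e W\ge2^{T-K}e^{-Ch},\qquad\p(W\le\e W/2)\le\exp(-e^{cm}).
\]
In particular, w.h.p.\ $W\ge\e W/2$ simultaneously for all $x,T,a,a'$.
\end{proposition}

\begin{proof}
Take $x=0$. The $T-K$ letters in $[K,T)$ are free, and the core windows occupy the letters in $D=[m,T+K-m)$. Let $\mathcal W$ consist of the simple words with ends $a,a'$ that satisfy the following condition:
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{no two stretches of $K-m/2$ consecutive letters in $D$ coincide}\\
\text{if their positions differ by a nonzero multiple of $N$.}
\end{gathered}
\end{equation}

\emph{The first moment.} Choose the free letters uniformly at random. Two stretches or two windows at distinct congruent positions are disjoint, because $N>K$. A stretch as in \eqref{eq:sep} contains at least $m/2$ free letters, and so does a core window. Hence the probability that \eqref{eq:sep} fails, or that a core window coincides with another window at a congruent position, is $O(T^22^{-m/2})=o(1)$. Two congruent windows outside the core lie at opposite ends of the word. Their positions then differ by the unique multiple $z$ of $N$ in $(T-2m,T)$, if there is one. If they coincide, then $\omega_K=\omega_{K+z}$, an event of probability $1/2$. Therefore $|\mathcal W|\ge2^{T-K}/3$, which gives the bound on $\mu=\e W$.

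\emph{The pair sum.} Fix $\omega\in\mathcal W$. A \emph{match} of $\omega'\in\mathcal W$ is a pair $(I,z)$ with $z\in N\Z$, where $I$ is a maximal nonempty interval such that, for all $i\in I$, both $i$ and $i+z$ are core indices and window $i$ of $\omega'$ equals window $i+z$ of $\omega$. Since $\omega$ is simple, different matches have disjoint intervals. Suppose there are $r\ge1$ matches, of total length $L$. The other core components of $\omega'$ are independent of each other and of the core of $\omega$. By \eqref{eq:dom}, the conditional expectation of the weight of $\omega'$ given the core of $\omega$ is at most $e^{2Crh+\lambda L}$.

We claim that the number $n$ of words $\omega'$ with a given list of matches satisfies
\begin{equation}\label{eq:matches}
ne^{\lambda L}\le2^{T-K}e^{-\lambda_0rm/2}.
\end{equation}
A match $(I,z)$ determines $\omega'$ on its \emph{support} $[\min I,\max I+K]\subset D$. By maximality, two supports with the same shift $z$ are disjoint. By \eqref{eq:sep}, two supports with different shifts have fewer than $K-m/2$ letters in common. List the supports from left to right and group them into maximal chains in which consecutive supports intersect. A chain of $r'$ matches with total length $L'$ covers an interval of at least
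\[
L'+K+(r'-1)m/2
\]
letters. Suppose first that no chain meets both ends of the word. Then each chain contains at most $K-m$ letters of the ends, and hence at least $L'+r'm/2$ free letters. So $n\le2^{T-K-L-rm/2}$, and \eqref{eq:matches} follows from $\lambda_0\le\lambda\le\ln2$. If some chain meets both ends, it determines every free letter and $n\le1$. All chains lie in $D$, so $L+rm/2\le T$. In this case \eqref{eq:matches} follows from $e^{\lambda T}\le2^Te^{-K}\le2^{T-K}$.

Each match can be chosen in at most $2T^3$ ways. By \eqref{eq:scales},
\[
\Delta\le\mu\,2^{T-K}\sum_{r\ge1}\bigl(2T^3e^{2Ch-\lambda_0m/2}\bigr)^r\le\mu^2e^{-\lambda_0m/4}.
\]
Lemma \ref{lem:janson} gives the tail bound. The last assertion is a union bound over $O(N^24^K)$ choices, since only $x\bmod N$ matters and $m\gg\ln N$.
\end{proof}

\subsection{Sweeps}

For $t\in\Z$ and $\xi\in\Sigma_N$, define
\[
H_t(\xi)=S_\xi([t,t+N-K)).
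\]
This is the fitness of $\xi$ without the $K$ components that straddle the cut between the loci $t-1$ and $t$. Let $\mathcal C_t(\xi)$ be the subcube of genomes that agree with $\xi$ outside the loci $t,\ldots,t+m$. The next lemma allows us to ignore the straddling components. The use of disjoint paths to avoid bad genomes follows the treatment of the REM in \cite{FIKP}.

\begin{lemma}\label{lem:repair}
Call $\tau\in\mathcal C_t(\xi)$ \emph{safe} for $(t,\xi)$ if $H(\tau)\ge H_t(\xi)-m-3\Theta$. W.h.p.\ the following hold for all $t$ and $\xi$.
\begin{enumerate}
\item[$(i)$] A safe genome $\phi_t(\xi)$ is obtained from $\xi$ by flipping one of the loci $t,\ldots,t+m-1$.
\item[$(ii)$] Any two genomes of $\mathcal C_t(\xi)$ are joined within $\mathcal C_t(\xi)$ by a single-mutation path of length at most $m+2$ whose intermediate genomes are safe.
\end{enumerate}
\end{lemma}

\begin{proof}
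For $\tau\in\mathcal C_t(\xi)$ put $V(\tau)=S_\tau([t+m-K,t))$. The sums $H_t(\tau)$ and $H_t(\xi)$ differ only in components with indices in $[t,t+m]$, so
\[
H(\tau)=S_\tau([t-K,t+m-K))+V(\tau)+H_t(\tau)\ge V(\tau)+H_t(\xi)-3\Theta.
\]
Thus $\tau$ is safe if $V(\tau)\ge-m$. Each window occurring in $V$ contains all the loci $t,\ldots,t+m$. Hence the variables $V(\tau)$, $\tau\in\mathcal C_t(\xi)$, are independent, and $\p(V(\tau)<-m)\le e^{-cm^2/K}\le e^{-ch/2}$ by Chernoff's bound.

The probability that all $m$ candidates in $(i)$ have $V<-m$ is at most $e^{-chm/2}$. Two distinct vertices of an $(m+1)$-dimensional cube are joined by $m+1$ internally disjoint paths of length at most $m+2$ \cite{SS}. The probability that each of them has an intermediate vertex with $V<-m$ is at most $((m+1)e^{-ch/2})^{m+1}\le e^{-chm/4}$. These events depend on $(t,\xi)$ only through $t\bmod N$ and at most $2K$ loci of $\xi$. Since $mh\gg K$, a union bound over $N4^K4^{m+1}$ choices completes the proof.
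\end{proof}

Let $\sigma,\sigma'$ be genomes, and let $x,y$ be integers with $T:=y-x-N+K\ge N$. A \emph{sweep} from $(x,\sigma)$ to $(y,\sigma')$ is a sequence of letters $\omega=(\omega_j)_{x\le j<y+N}$ that agrees with $\sigma$ on $[x,x+N)$ and with $\sigma'$ on $[y,y+N)$. It is specified by its \emph{bridge}, the word of length $T$ on $[x+N-K,y)$. The bridge can be any word with ends $(\sigma_{x-K},\ldots,\sigma_{x-1})$ and $(\sigma'_y,\ldots,\sigma'_{y+K-1})$.

For $x\le t\le y$, let $\omega^t$ be the genome that agrees with $\omega$ on $[t,t+N)$. Then $\omega^x=\sigma$, $\omega^y=\sigma'$, and $\omega^{t+1}$ differs from $\omega^t$ at most at the locus $t$. Moreover, $H_t(\omega^t)=S_\omega([t,t+N-K))$. We divide the sweep into three stages. In the \emph{initial stage}, $t=x+v$ with $0\le v\le N-K$, and
\begin{equation}\label{eq:initial}
H_t(\omega^t)=H(\sigma)-S_\sigma([x-K,t))+S_\omega([x+N-K,t+N-K)).
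\end{equation}
That is, $K+v$ components of $\sigma$ have been erased and the first $v$ components of the bridge have been written. In the \emph{final stage}, $t=y-v$ with $0\le v\le N-K$, and symmetrically
\begin{equation}\label{eq:final}
H_t(\omega^t)=H(\sigma')-S_{\sigma'}([t-K,y))+S_\omega([t,y)).
\end{equation}
In the remaining \emph{middle stage}, $H_t(\omega^t)$ is a sum of $N-K$ consecutive components of the bridge.

On the event of Lemma \ref{lem:repair}, each sweep gives a single-mutation path from $\sigma$ to $\sigma'$, which we call its \emph{route}. It passes through
\[
\sigma,\ \phi_x(\omega^x),\ \phi_{x+1}(\omega^{x+1}),\ \ldots,\ \phi_y(\omega^y),\ \sigma'.
\]
Both $\phi_t(\omega^t)$ and $\phi_{t+1}(\omega^{t+1})$ lie in $\mathcal C_t(\omega^t)$, and we join them using Lemma \ref{lem:repair}$(ii)$. The route has length $O(Tm)$. For each of its intermediate genomes $\tau$ there is $t\in[x,y]$ such that
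\begin{equation}\label{eq:route}
\tau\in\mathcal C_t(\omega^t)\qquad\text{and}\qquad H(\tau)\ge H_t(\omega^t)-o(K).
\end{equation}

It remains to decide where a sweep begins and ends. We use the argument of the cycle lemma \cite{DM}. The function $j\mapsto S_\sigma([0,j))-jH(\sigma)/N$ extends to an $N$-periodic function on $\Z$. Choose $x(\sigma),y(\sigma)\in[0,N)$ so that it is maximal at $x(\sigma)-K$ and minimal at $y(\sigma)$. Then
\begin{equation}\label{eq:cycle}
S_\sigma(I)\le\frac{|I|}{N}H(\sigma)\quad\text{if }I=[x(\sigma)-K,j)\text{ or }I=[j,y(\sigma))\text{ for some }j.
\end{equation}

\subsection{Proofs of Theorem \ref{thm:barrier}$(i)$ and Corollary \ref{cor:threshold}}\label{sec:proofbarrier}

Work in regime A. Fix $0<\varepsilon<b/2$ and put $s=b-\varepsilon K/N$. By \eqref{eq:slack}, there is an integer $R=R(\varepsilon)\ge3$ such that $\Lambda^*(s)\le\ln2-K/T$ whenever $T\ge RN$. Apply Proposition \ref{prop:bridge} to the weight of Lemma \ref{lem:weights}$(i)$. W.h.p., for every position, every $T\in[RN,(R+1)N)$ and every pair of ends, there is a word whose core is $s$-good. For such a word and every subinterval $I$ with $|I|\le N$,
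\begin{equation}\label{eq:good}
S_\omega(I)\ge s(|I|-2m)-h-2\Theta\ge b|I|-\varepsilon K-o(K).
\end{equation}

Given $\sigma,\sigma'$, take $x=x(\sigma)$, and take $y\equiv y(\sigma')\pmod N$ such that $T\in[RN,(R+1)N)$. Consider a sweep whose bridge satisfies \eqref{eq:good}. In the initial stage, \eqref{eq:initial}, \eqref{eq:cycle} and $H(\sigma)\le bN+h$ give
\[
H_t(\omega^t)\ge H(\sigma)-\frac{K+v}{N}H(\sigma)+bv-\varepsilon K-o(K)\ge\Bigl(1-\frac KN\Bigr)H(\sigma)-\varepsilon K-o(K).
\]
By \eqref{eq:final}, the same holds in the final stage with $\sigma'$ in place of $\sigma$. In the middle stage,
\[
H_t(\omega^t)\ge b(N-K)-\varepsilon K-o(K)\ge\Bigl(1-\frac KN\Bigr)H^*-\varepsilon K-o(K).
\]
The route has length $O(Nm)=o(NK)$. By \eqref{eq:route}, it satisfies Theorem \ref{thm:barrier}$(i)$ with $2\varepsilon$ in place of $\varepsilon$.

For Corollary \ref{cor:threshold}$(i)$, choose $\delta,\varepsilon$ with $(1-\alpha)(b-\delta)-2\varepsilon>E$ and $\delta<b$. The route then stays in $\{H\ge EN\}$. To obtain at most $C/\eta$ steps, retain only $\sigma$, $\sigma'$ and the genomes $\phi_t(\omega^t)$ for which $t-x$ is a multiple of $\lfloor\eta N/2\rfloor$. Corollary \ref{cor:threshold}$(ii)$ follows from Theorem \ref{thm:barrier}$(ii)$ and $H^*\le bN+h$, because $\eta\ln(e/\eta)\to0$ as $\eta\downarrow0$. \qed

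\begin{remark}\label{rem:allK}
For arbitrary $K$, the complementary-path argument behind cutwidth bounds (see \cite{BKMP}) shows that $\Gamma\le C(K+\ln N)$ w.h.p. Let $\tau^j$ agree with $\sigma^*$ on $[0,j)$ and with $\sigma$ on $[j,N)$, and let $\bar\tau^j$ be the opposite hybrid. Only the components that straddle the two cuts contribute to $H(\tau^j)+H(\bar\tau^j)-H(\sigma)-H^*$. Since $H(\bar\tau^j)\le H^*$, \eqref{eq:crude} gives $H(\tau^j)\ge H(\sigma)-C(K+\ln N)$. Combined with Corollary \ref{cor:threshold}, this shows that the near-fittest genomes are connected by single-mutation paths of fitness $H^*-o(N)$ if and only if $K=o(N)$.
\end{remark}

\section{Relaxation, Mixing and Hitting Times}\label{sec:dyn}

At a fixed temperature the height of the paths is not enough to bound $\trel$. We must also make sure that not too much Gibbs mass is sent through any one genome.

\subsection{Multicommodity Flows}

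Suppose that a sweep, possibly random, with $0\le x<N$ and $T=O(N)$ has been assigned to each pair $(\sigma,\sigma')$. With the landscape fixed, sample $\sigma,\sigma'$ independently from $G$. Let $P(x,y,t,\xi)$ be the probability that their sweep begins at $x$, ends at $y$, and has $\omega^t=\xi$.

\begin{lemma}\label{lem:flow}
Let $B\ge0$ be a constant. If
\begin{equation}\label{eq:target}
P(x,y,t,\xi)\lesssim e^{BK}\,\frac{e^{\beta H_t(\xi)}}{Z},
\end{equation}
then $\trel\lesssim e^{BK}$.
\end{lemma}

\begin{proof}
By \eqref{eq:route}, the route visits $\tau$ only if $\tau\in\{\sigma,\sigma'\}$, or if for some $t$ the genome $\xi=\omega^t$ lies in $\mathcal C_t(\tau)$ and satisfies $H_t(\xi)\le H(\tau)+o(K)$. Given $\tau$, there are $O(N^32^m)=e^{o(K)}$ choices of $(x,y,t,\xi)$. So the probability of visiting $\tau$ is $\lesssim e^{BK}G(\tau)$. The probability of using an edge $\{\tau,\tau'\}$ is therefore $\lesssim e^{BK}\min(G(\tau),G(\tau'))$. By \eqref{eq:psi}, the conductance of this edge is at least $\min(G(\tau),G(\tau'))/(CN)$.

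Now erase the loops of the routes. The multicommodity flow bound \cite{Si} states that $\trel$ is at most the maximal length of a route times the maximum, over all edges, of the probability of using the edge divided by its conductance. The lemma follows.
\end{proof}

\subsection{Upper Bound at Low Temperature}

Let $\beta\ge\beta_c$ and work in regime A. The rule \eqref{eq:cycle} controls the erased part of one genome. We now need to control the total weight of all genomes that merge in the initial stage, and for this we select the cuts with a Perron eigenvector.

Define a matrix $\mathbf A$ indexed by $(\Z/N\Z)\times\Sigma_K$. Its entry from $(i,(a_0,\ldots,a_{K-1}))$ to $(i+1,(a_1,\ldots,a_K))$ is $\exp(\beta_c(X_i(a_0,\ldots,a_K)-b))$, and all other entries vanish. The matrix is irreducible, and its nonzero entries are independent with mean $1/2$. Let $\rho$ be its spectral radius. We bound $\rho$ through the reversed characteristic polynomial, an approach used for other random matrices in \cite{BCG,Co}.

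\begin{lemma}\label{lem:perron}
W.h.p.\ $\rho^N\le N$.
\end{lemma}

\begin{proof}
The polynomial $\det(\mathrm{Id}-z\mathbf A)-1$ is a signed sum, over nonempty collections of vertex-disjoint cycles, of the product of the entries of $z\mathbf A$ along the cycles. Every cycle has length $jN$ for some $j\ge1$. There are at most $2^{jN}/j$ cycles of this length, since each yields $j$ of the $2^{jN}$ closed walks of length $jN$ that start at position $0$. Let $\Xi$ be the sum of the absolute values of the terms at $z=N^{-1/N}$. By independence,
\[
\e\,\Xi\le\exp\Bigl(\sum_{j\ge1}\frac{N^{-j}}{j}\Bigr)-1=\frac1{N-1}.
\]
Thus $\Xi<1$ w.h.p., and then the determinant has no zero in $[0,N^{-1/N}]$. Since it vanishes at $1/\rho$, the lemma follows.
\end{proof}

Let $u>0$ satisfy $\mathbf Au=\rho u$, and put $u_j(\sigma)=u(j,(\sigma_j,\ldots,\sigma_{j+K-1}))$. Construct deterministic sweeps as in Section \ref{sec:proofbarrier}, with bridges satisfying \eqref{eq:good}, but now choose $x$ and $y$ so that
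\[
u_{x-K}(\sigma)=\min_ju_j(\sigma),\qquad u_y(\sigma')=\max_ju_j(\sigma').
\]
For any two indices $p,q$ of the matrix, $\mathbf A^\ell(p,q)u(q)\le\rho^\ell u(p)$. Hence $\mathbf A^\ell(p,q)\le N$ if $u(p)\le u(q)$ and $\ell\le N$. Since $\beta\ge\beta_c$, it follows that for such $p=(i,a)$ and $q=(i+\ell,a')$,
\begin{equation}\label{eq:perron}
\sum_{\omega}e^{\beta S_\omega([i,i+\ell))}\le e^{\beta b\ell}\,\mathbf A^\ell(p,q)^{\beta/\beta_c}\le N^{\beta/\beta_c}e^{\beta b\ell},
\end{equation}
where the sum is over all words on $[i,i+\ell)$ with ends $a,a'$.

We verify \eqref{eq:target} with $B=\beta(b+\varepsilon)$, assuming as we may that $P(x,y,t,\xi)>0$. In the middle stage, $H_t(\xi)\ge b(N-K)-\varepsilon K-o(K)$ by \eqref{eq:good}, and $Z\lesssim e^{\beta bN}$ by \eqref{eq:Z}. So \eqref{eq:target} follows from $P\le1$.

In the initial stage, with $t=x+v$, every contributing $\sigma$ agrees with $\xi$ on $[t,x+N)$. This fixes $S_\sigma([t,x+N-K))$ and both ends of the word of $\sigma$ on $[x-K,t)$. Together with $\xi$, that word determines $\sigma$. By the choice of $x$, \eqref{eq:perron} applies with $\ell=K+v$, and
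\[
P(x,y,t,\xi)\le Z^{-1}N^{\beta/\beta_c}\exp\bigl(\beta S_\xi([t,x+N-K))+\beta b(K+v)\bigr).
\]
By \eqref{eq:good}, $H_t(\xi)\ge S_\xi([t,x+N-K))+bv-\varepsilon K-o(K)$, and \eqref{eq:target} follows. In the final stage we argue in the same way with the word of $\sigma'$ on $[t-K,y)$, to which \eqref{eq:perron} applies by the choice of $y$. Since $\varepsilon$ is arbitrary, Lemma \ref{lem:flow} gives $\trel\lesssim e^{\beta bK}$.

\subsection{Upper Bound at High Temperature}

Let $0<\beta<\beta_c$ and work in regime B. The Gibbs measure now has positive entropy, so the bridge must be random. Write
\[
F=F(\beta),\qquad\lambda=\lambda_\beta,\qquad\gamma=\ln2-\lambda=F-\beta b>0.
\]
The function $\beta\mapsto\beta b-\Lambda(\beta)$ is concave, vanishes at $0$ and equals $\ln2$ at $\beta_c$. Hence
\begin{equation}\label{eq:gamma}
\gamma\le(1-\beta/\beta_c)\ln2.
\end{equation}
Fix an integer $R\ge4+4/\gamma$. For a word $\omega$, let $w_\beta(\omega)$ be the weight \eqref{eq:wbeta} of the sequence of all its components. Call a word on $[i,i+\ell)$ \emph{tame} if $S_\omega([i,i+j))\le bj+h$ for all $0\le j\le\ell$.

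\begin{lemma}\label{lem:upper}
The following bounds hold uniformly over $i$, $0\le\ell\le(R+1)N$ and the prescribed ends. All sums are over simple words on $[i,i+\ell)$.
\begin{enumerate}
\item[$(i)$] If one end is prescribed, then $\sum w_\beta(\omega)\lesssim2^\ell$.
\item[$(ii)$] If both ends are prescribed and $\ell\ge2K/\gamma$, then $\sum w_\beta(\omega)\lesssim2^{\ell-K}$.
\item[$(iii)$] If both ends are prescribed and $K\le\ell\le N$, then $\sum_{\omega\text{ tame}}e^{\beta S_\omega([i,i+\ell))}\lesssim e^{F\ell-\gamma K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reversal we may assume that the left end is prescribed. In $(i)$ and $(ii)$, put $w=w_\beta$ and $\chi=0$. In $(iii)$, put $\chi=\beta/\beta_c$, and let $w(\omega)=e^{\beta S_\omega([i,i+\ell))-\ell\Lambda(\beta)}$ if $\omega$ is tame and satisfies \eqref{eq:boost} on all subintervals, and $w(\omega)=0$ otherwise. By Lemma \ref{lem:uniform}, w.h.p.\ the second condition removes no word. In all three cases, for disjoint, possibly empty, intervals $I_0,\ldots,I_r$ of total length $L$ with $I_0$ starting at $i$,
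\begin{equation}\label{eq:dom2}
w(\omega)\le e^{C(r+1)h+\lambda L}\,2^{\chi rK}\prod_{k\notin\bigcup_jI_j}e^{\beta Y_k(\omega)-\Lambda(\beta)}.
\end{equation}

We bound the $p$-th moment of $W=\sum w(\omega)$ for fixed $p$, adding one word at a time. Fix at most $p-1$ earlier words. Call a window of $\omega$ \emph{old} if it occurs in an earlier word at a congruent position. Let $U$ be the set of letter positions covered by the old windows and the prescribed ends. Write $U$ as a union of maximal intervals $U_0,\ldots,U_r$, from left to right, and set $I_j=\{k:[k,k+K]\subset U_j\}$. Then $|U|=L+(r+1)K$. The components of $\omega$ outside $\bigcup_jI_j$ are independent of each other and of the earlier words. By \eqref{eq:dom2}, the conditional expectation of $w(\omega)$ given the components of the earlier words is at most $e^{C(r+1)h+\lambda L}2^{\chi rK}$.

Next we count the words with a given $U$. Take a minimal cover of $U_j$ by old windows and prescribed ends. It covers each position at most twice, so it has at most $2|U_j|/K$ members. Reading from left to right, each member is specified by its offset from the previous one, which is at most $K+1$, and by its letters, for which there are $O(pR)$ possibilities. So the restriction of $\omega$ to $U$ can take at most $(CK)^{2|U|/K}=e^{\vartheta|U|}$ values, where $\vartheta=O(\ln K/K)$. The number of words with the given $U$ is thus at most
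\[
2^{\ell+K-|U|}e^{\vartheta|U|}=2^{\ell-L-rK}e^{\vartheta L+\vartheta(r+1)K}.
\]
There are at most $(CN)^{2(r+1)}$ sets $U$ with $r+1$ intervals. The total conditional expectation of the words with $r\ge1$ is therefore at most
\[
2^\ell\sum_{r\ge1}\bigl(C^2N^2e^{Ch+\vartheta K}\bigr)^{r+1}2^{-(1-\chi)rK}\le2^{\ell-(1-\chi)K}e^{o(K)},
\]
where we used $\vartheta<\gamma$. The words with $r=0$ contribute at most $2^\ell e^{o(K)}$. If both ends are prescribed, then $r=0$ forces $L=\ell$, and their contribution is at most $2^\ell e^{-(\gamma-\vartheta)\ell+o(K)}$.

Let $A$ equal $2^\ell$, $2^{\ell-K}$ and $2^\ell e^{-\gamma K}$ in the three cases, respectively. By \eqref{eq:gamma} and the assumptions on $\ell$, the conditional expectation of $W$ is at most $Ae^{o(K)}$. The error term is deterministic and uniform in the earlier words. By induction, $\e W^p\le(Ae^{o(K)})^p$, and so $\p(W>Ae^{\varepsilon K})\le e^{-p\varepsilon K/2}$. For $p>4/\varepsilon$ we can take a union bound over the $O(N^24^K)$ choices of position, length and ends.
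\end{proof}

Given $\sigma,\sigma'$, take $x=x(\sigma)$ and $y\equiv y(\sigma')\pmod N$ as in \eqref{eq:cycle}, with $T\in[RN,(R+1)N)$. Since $\gamma T\ge K$, Proposition \ref{prop:bridge} applies to $w_\beta$. Choose the bridge from $\mathcal W$ with probability proportional to the $w_\beta$-weight of its core. Intersecting the optimal intervals in \eqref{eq:wbeta} with the core shows that this weight is at most $e^{2\beta\Theta+2m\Lambda(\beta)}w_\beta(\omega)$. Therefore the law $\nu$ of the bridge satisfies
\begin{equation}\label{eq:nu}
\nu(\omega)\lesssim2^{K-T}w_\beta(\omega).
\end{equation}
We will use two immediate consequences of \eqref{eq:wbeta}. The weight $w_\beta$ is submultiplicative under concatenation, and $w_\beta(y)\le\prod_ie^{\beta y_i-\Lambda(\beta)}$. Also, by \eqref{eq:cycle} and $H^*\le bN+h$, the word of $\sigma$ on $[x-K,x-K+\ell)$ is tame for every $\ell\le N$.

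We verify \eqref{eq:target} with $B=\beta b$. The estimates are symmetric under reversal, so assume $t\le(x+y)/2$. Then $t$ is in the initial or the middle stage. The part of the bridge on $[t+N-K,y)$ has length at least $T/2-N\ge2K/\gamma$, and its two ends are determined by $\xi$ and $\sigma'$. So Lemma \ref{lem:upper}$(ii)$ applies to this part.

\medskip
\noindent{\bf Initial stage.} Let $t=x+v$. Write $H_t(\xi)=S_{\rm old}+S_{\rm new}$, where $S_{\rm old}=S_\xi([t,x+N-K))$. On the event $\omega^t=\xi$, the first $v$ windows of the bridge are determined, and the sum of their components is $S_{\rm new}$. By \eqref{eq:nu} and Lemma \ref{lem:upper}$(ii)$, the probability of this event given $\sigma,\sigma'$ is
\[
\lesssim2^{K-T}\,e^{\beta S_{\rm new}-v\Lambda(\beta)}\,2^{T-v-K}=e^{\beta S_{\rm new}-Fv}.
\]
As at low temperature, each contributing $\sigma$ is determined by its word on $[x-K,t)$, whose ends are fixed by $\xi$. By Lemma \ref{lem:upper}$(iii)$, these genomes have total Gibbs mass $\lesssim Z^{-1}e^{\beta S_{\rm old}+F(K+v)-\gamma K}$. Multiplying the two bounds and using $F-\gamma=\beta b$ gives \eqref{eq:target}.

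\medskip
\noindent{\bf Middle stage.} By Lemma \ref{lem:upper}$(iii)$ with $\ell=N$, for each $a\in\Sigma_K$,
\begin{equation}\label{eq:marginal}
G\bigl(\{\sigma:x(\sigma)=x,\ (\sigma_{x-K},\ldots,\sigma_{x-1})=a\}\bigr)\lesssim Z^{-1}e^{FN-\gamma K}.
\end{equation}
A bridge with $\omega^t=\xi$ consists of a first part of some length $\ell_1$, the word of $\xi$ on $[t,t+N-K)$, and a last part of length $\ell_2$, where $\ell_1+\ell_2=T-N+K$. The right end of the first part is fixed by $\xi$, and we sum over its left end $a$. Combining \eqref{eq:nu}, \eqref{eq:marginal} and Lemma \ref{lem:upper}$(i)$, $(ii)$, we obtain
\begin{align*}
P(x,y,t,\xi)&\lesssim Z^{-1}e^{FN-\gamma K}\cdot2^{K-T}\cdot2^{\ell_1}\cdot e^{\beta H_t(\xi)-(N-K)\Lambda(\beta)}\cdot2^{\ell_2-K}\\
&=Z^{-1}e^{\beta H_t(\xi)+(F-\gamma)K}.
\end{align*}
This is \eqref{eq:target}. Lemma \ref{lem:flow} now gives $\trel\lesssim e^{\beta bK}$.

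\subsection{Proof of Theorem \ref{thm:mixing}}

The lower bound comes from genomes that are hard to leave.

\begin{lemma}\label{lem:trap}
Assume $K/\ln N\to\infty$ and fix $0<\varepsilon<b$. W.h.p.\ there are two distinct genomes at each of which every single mutation lowers the fitness by at least $(b-4\varepsilon)K$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $K/N$ converges. If the limit is positive, the two fittest genomes have this property by Section \ref{sec:peaks}. So suppose that $K=o(N)$, and work in regime B. Put $s=b-\varepsilon$, and fix an integer $n\ge3$ with $n(\ln2-\Lambda^*(s))\ge1$. Partition $[0,N)$ into intervals with lengths in $[nK,2nK]$, and fix $a\in\Sigma_K$. On each interval apply Proposition \ref{prop:bridge} with both ends equal to $a$ and with the weight of Lemma \ref{lem:weights}$(i)$, which is admissible because $h^3\ge K$. W.h.p., on every interval, the number of words in $\mathcal W$ with an $s$-good core is at least half of its mean.

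Call a word \emph{leaky} if flipping some letter replaces the affected components by new ones whose sum exceeds $\varepsilon K$. There are at most $K+1$ new components, and they are independent of the components of the word itself. So a word is leaky with probability at most $CKe^{-cK}$, independently of whether its core is good. By Markov's inequality and a union bound over the intervals, w.h.p.\ each interval carries a word that has a good core and is not leaky.

Since all ends equal $a$, these words combine into a genome. A mutation affects $K+1$ consecutive components, which belong to at most two of the words. Their sum is at least $sK-o(K)$ before the mutation and at most $2\varepsilon K$ after it. Two different choices of $a$ give two distinct genomes.
\end{proof}

One of the two genomes, say $\sigma$, has $G(\sigma)\le1/2$. By \eqref{eq:psi}, its total jump rate satisfies $q(\sigma)\le Ce^{-\beta(b-4\varepsilon)K}$. The indicator of $\sigma$, used as a test function, gives $\trel\ge(1-G(\sigma))/q(\sigma)$. Thus $\trel\gtrsim e^{\beta bK}$, which matches the upper bounds of the last two subsections.

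Finally, every reversible chain satisfies $\trel\ln2\le\tmix\le\trel\ln(4/\min G)$, see \cite{AF}. By \eqref{eq:crude}, $\min G\ge e^{-CN}$ w.h.p. Since $\ln N=o(K)$, the result for $\tmix$ follows. \qed

\subsection{Proof of Theorem \ref{thm:hitting}}

Put $g=G(\sigma^*)$ and let $p_t$ be the transition kernel. We use the identity \cite[Chapter 2]{AF}
\[
g\,t_{\mathrm{hit}}=\int_0^\infty\bigl(p_t(\sigma^*,\sigma^*)-g\bigr)\,dt.
\]
By reversibility, the integrand has the form $\sum_ja_je^{-\zeta_jt}$, where $a_j\ge0$, $\zeta_j\ge1/\trel$, $\sum_ja_j=1-g$ and $\sum_ja_j\zeta_j=q(\sigma^*)$. With the Cauchy--Schwarz inequality for the lower bound, this gives
\[
\frac{(1-g)^2}{g\,q(\sigma^*)}\le t_{\mathrm{hit}}\le\frac{\trel}{g}.
\]
By \eqref{eq:Z} and $H^*=bN+o(K)$, we have $1-g\gtrsim1$ and $\ln(1/g)=N(F(\beta)-\beta b)+o(K)$. Theorem \ref{thm:barrier}$(ii)$ gives $q(\sigma^*)\lesssim e^{-\beta bK}$, and Theorem \ref{thm:mixing} gives $\trel\lesssim e^{\beta bK}$. This proves the formula for $t_{\mathrm{hit}}$.

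At time $t_1=\trel\ln(1/\min G)$ we have $p_{t_1}(\sigma,\tau)\le2G(\tau)$ for all $\sigma,\tau$. Hence the expected hitting time from the worst initial genome lies between $t_{\mathrm{hit}}$ and $t_1+2t_{\mathrm{hit}}$. Since $t_1\lesssim e^{\beta bK}\lesssim t_{\mathrm{hit}}$, the proof is complete. \qed

\end{document}
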